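\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\bx{{\bf x}}\def\bv{{\bf v}}\def\by{{\bf y}}\def\bw{{\bf w}}\def\bz{{\bf z}}
\def\bff{{\bf f}}\def\bn{{\bf n}}\def\bX{{\bf X}}\def\bV{{\bf V}}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cK{\mathcal K}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cX{\mathcal X}
\def\ii{{\rm i}}\def\ddt{\frac{\rm d}{{\rm d}t}}\def\dt{\,{\rm d}t}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Multi-flocks with attraction]{Multi-flocks with attraction: cohesion and alignment under thin-tailed communication}
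\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multi-flocks driven by alignment, with kernel $\phi\gtrsim\jb{r}^{-\g}$, and by a convex attraction potential $U\sim r^\b$ which may vanish at short range. We bound the diameter of each flock, independently of the number of agents, whenever $\g\le\min\{1+\b/2,4\}$. This enlarges the range of Shvydkoy and Tadmor for every $\b>1$. We improve their energy decay $t^{-1+\d}$ to the optimal power $t^{-1}$, and prove that relative positions converge. Finally, we show that the diameter bound is false for general positive kernels, even if the potential is uniformly convex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider a crowd of $A$ flocks. Agents align with, and are attracted by, the members of their own flock, and they see the other flocks only through averaged quantities. The $\a$-flock has $N_\a$ agents $(\bx_{\a i},\bv_{\a i})\in\R^d\times\R^d$, with masses $m_{\a i}>0$ that sum to one. Its centers of mass and momentum are $\bX_\a=\sum_im_{\a i}\bx_{\a i}$ and $\bV_\a=\sum_im_{\a i}\bv_{\a i}$. The dynamics is
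\begin{equation}\label{e:sys}
\left\{\begin{aligned}
\dot\bx_{\a i}&=\bv_{\a i},\\
\dot\bv_{\a i}&=\sum_jm_{\a j}\phi_\a(|\bx_{\a i}-\bx_{\a j}|)(\bv_{\a j}-\bv_{\a i})-\sum_jm_{\a j}\nabla U(|\bx_{\a i}-\bx_{\a j}|)\\
&\qquad+\mu\sum_{\a'\ne\a}\psi(|\bX_\a-\bX_{\a'}|)(\bV_{\a'}-\bv_{\a i}).
\end{aligned}\right.
\end{equation}
For $m_{\a i}=1/N_\a$ this is the attraction-alignment model of Shvydkoy and Tadmor \cite{ST}. The centers solve a closed Cucker--Smale system \cite{CS},
\begin{equation}\label{e:macro}
\dot\bX_\a=\bV_\a,\qquad \dot\bV_\a=\mu\sum_{\a'\ne\a}\psi(|\bX_\a-\bX_{\a'}|)(\bV_{\a'}-\bV_\a).
\end{equation}

Throughout, $\mu\ge0$, and the kernels are non-negative, non-increasing and Lipschitz on $[0,\infty)$. We assume nothing about the tail of $\psi$. With $\jb r=(1+r^2)^{1/2}$, the tail of the internal kernel is measured by
\begin{equation}\label{e:ker}
\phi_\a(r)\ge c_0\jb r^{-\g},\qquad c_0>0.
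\end{equation}
The potential $U\in C^2[0,\infty)$ satisfies, for some $\b>1$ and $a_0,a_1,L'>0$,
\begin{equation}\label{e:U}
U(0)=U'(0)=0,\qquad 0\le U''(r)\le a_1\jb r^{\b-2},\qquad U(r)\ge a_0r^\b\ \text{ for }r\ge L'.
\end{equation}
We put $L=\max\{r:U(r)=0\}\ge0$. The diameter and the energy of a flock are
\[
\cD_\a=\max_{i,j}|\bx_{\a i}-\bx_{\a j}|,\qquad
\cE_\a=\frac12\sum_im_{\a i}|\bv_{\a i}-\bV_\a|^2+\frac12\sum_{i,j}m_{\a i}m_{\a j}U(|\bx_{\a i}-\bx_{\a j}|).
\]
For equal masses the energy law alone gives $\cD_\a\lesssim N_\a^{1/\b}$. The problem is to find bounds that survive as $N_\a\to\infty$. For $L>0$, Theorems 1.3 and 4.1 of \cite{ST} give such a bound, together with $\cE_\a\le C_\d\jb t^{-1+\d}$ for all $\d>0$, in the range
\begin{equation}\label{e:old}
\g<1\quad(1<\b<\tfrac43),\qquad \g<\tfrac32\b-1\quad(\tfrac43\le\b<2),\qquad \g<2\quad(\b\ge2).
\end{equation}

\subsection{Statement of main results}
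We fix a flock $\a$ and a bound on its initial data,
\begin{equation}\label{e:data}
|\bx_{\a i}(0)-\bX_\a(0)|+|\bv_{\a i}(0)-\bV_\a(0)|\le B\quad\text{for all }i.
\end{equation}
Section \ref{s:flock} enlarges the range \eqref{e:old} for every $\b$.

\begin{theorem}[{\bf Flocking under thin tails}]\label{t:flock}
Assume \eqref{e:ker}, \eqref{e:U} and \eqref{e:data}, with
\begin{equation}\label{e:range}
\g\le\min\Big\{1+\frac\b2,\,4\Big\}.
\end{equation}
Then $\cD_\a(t)+\max_i|\bv_{\a i}(t)-\bV_\a(t)|\le\overline\cD$ for all $t\ge0$. The constant $\overline\cD$ depends only on $B$, $\phi_\a$, $U$ and $\mu A\psi(0)$. In particular, it is independent of $N_\a$ and of the masses.
\end{theorem}

The other results closest to this one concern $L=0$. For the quadratic potential, Shu and Tadmor \cite{ShT1} need only $\int^\infty r\phi(r)\,{\rm d}r=\infty$. In \cite{ShT2} they treat strictly convex potentials and matrix kernels with $\g<1$. Ha and Wang \cite{HW} reach $\g\le2$ for kinetic solutions with non-compact support, when the potential is comparable to $r^2$ but not necessarily convex.

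Like \cite{ShT1,ShT2,ST}, we work with the energy of a single agent. The proof in \cite{ST} first lets that energy grow polynomially in time. We show instead that doubling it costs the flock a fixed amount of dissipation, so that this can happen only a bounded number of times.

In section \ref{s:rate} we remove the loss $t^\d$ and describe the limiting state.

\begin{theorem}[{\bf Optimal rate and strong flocking}]\label{t:rate}
Under the assumptions of Theorem \ref{t:flock},
\begin{equation}\label{e:rate}
\cE_\a(t)\le\frac C{\jb t},\qquad
\max_i\Big(|\bv_{\a i}-\bV_\a|^2+U(|\bx_{\a i}-\bX_\a|)\Big)\le\frac C{\jb t^{1/2}}.
\end{equation}
If $L>0$, then also
\begin{equation}\label{e:length}
\int_0^\infty\Big(\cE_\a+\sum_im_{\a i}|\bv_{\a i}-\bV_\a|\Big)\dt\le C'.
\end{equation}
In that case $t\cE_\a(t)\to0$, and $\bx_{\a i}-\bX_\a\to\bar\by_{\a i}$ with $|\bar\by_{\a i}-\bar\by_{\a j}|\le L$. Here $C$ depends on the same quantities as $\overline\cD$, and $C'$ depends in addition on the solution of \eqref{e:macro}. For no $\d>0$ does $\cE_\a\lesssim\jb t^{-1-\d}$ hold for all potentials \eqref{e:U} with given $\b$ and $L>0$.
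\end{theorem}

It is natural to ask whether any tail condition is needed. For fixed $N_\a$, positivity of the kernel is enough. For classical hydrodynamic solutions in one dimension, with a uniformly convex potential, Carrillo, Choi, Koo and Tse \cite{CCKT} also need no tail condition. In section \ref{s:neg} we show that uniform bounds in the plane do need one.

\begin{theorem}[{\bf Loss of cohesion}]\label{t:neg}
Let $d=2$ and $A=1$. There exist a smooth potential satisfying \eqref{e:U} with $\b=2$ and $U''\ge\frac12$, an everywhere positive, non-increasing, Lipschitz kernel $\phi$, and a number $B$ with the following property. For every $D$, some flock of equal masses satisfying \eqref{e:data} reaches a diameter larger than $D$.
\end{theorem}

\begin{remark}[{\bf What is sharp and what is open}]
The doubling estimate behind Theorem \ref{t:flock} fails for every $\g>1+\b/2$; see section \ref{s:three}. Thus \eqref{e:range} is the exact range of that estimate when $\b\le6$. We do not know whether the diameter bound itself fails for some power kernel, since the kernel in Theorem \ref{t:neg} comes with no rate of decay. We also do not know whether the number $4$ in \eqref{e:range} can be raised when $\b>6$.
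\end{remark}

\section{From multi-flocks to a single flock: energy laws}

We drop the index $\a$ and set $\by_i=\bx_i-\bX$, $\bw_i=\bv_i-\bV$, so that $\sum m_i\by_i=\sum m_i\bw_i=0$. We write $\by_{ij}=\by_i-\by_j$, $\bw_{ij}=\bw_i-\bw_j$, $\phi_{ij}=\phi(|\by_{ij}|)$ and $U(\by)=U(|\by|)$. Subtracting \eqref{e:macro} from \eqref{e:sys} gives
\[
\dot\by_i=\bw_i,\qquad\dot\bw_i=\bff_i-\nabla W(\by_i),
\]
where
\[
W(\by)=\sum_jm_jU(\by-\by_j),\qquad
\bff_i=\sum_jm_j\phi_{ij}\bw_{ji}-\kappa\bw_i,\qquad
\kappa(t)=\mu\sum_{\a'\ne\a}\psi(|\bX_\a-\bX_{\a'}|).
\]
Note that $0\le\kappa\le\mu A\psi(0)$. Let $\cK$ and $\cP$ be the kinetic and potential parts of $\cE$. The local and total dissipation are
\[
I_i=\sum_jm_j\phi_{ij}|\bw_{ij}|^2+2\kappa|\bw_i|^2,\qquad\cI=\frac12\sum_im_iI_i.
\]
Symmetrization and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:law}
\dot\cE=-\cI,\qquad\cI\ge2\cK\min_{j,k}\phi_{jk},\qquad|\bff_i|^2\le CI_i.
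\end{equation}
The particle energy $E_i=\frac12|\bw_i|^2+W(\by_i)$ satisfies
\begin{equation}\label{e:Ei}
\dot E_i=\bff_i\cdot\bw_i+q_i,\qquad q_i=-\sum_jm_j\nabla U(\by_{ij})\cdot\bw_j,
\end{equation}
where
\begin{equation}\label{e:fw}
\bff_i\cdot\bw_i=-\frac12I_i+\frac12\sum_jm_j\phi_{ij}\big(|\bw_j|^2-|\bw_i|^2\big).
\end{equation}

Fix $\cE_0\ge1$ with $\cE(0)\le\cE_0$. In this section and the next, the constants $c,C>0$ depend only on $\cE_0$, $\phi$, $U$ and $\mu A\psi(0)$.

By \eqref{e:U}, the function $U(\by)$ is convex, $|\nabla U|\le C\jb\by^{\b-1}$ and $|D^2U|\le C\jb\by^{\b-2}$. Jensen's inequality gives $U(\by_i)\le W(\by_i)$ and $W(0)\le\sum m_jW(\by_j)=2\cP$. Consequently
\begin{equation}\label{e:mom}
\sum_jm_jE_j\le2\cE_0,\qquad\jb{\by_j}^\b\le C(1+E_j),\qquad\sum_jm_j\jb{\by_j}^\b\le C,\qquad W(\by)\le C\jb\by^\b.
\end{equation}
By convexity, $\by\cdot\nabla W(\by)\ge W(\by)-2\cP$. Hence the longitudinal momentum, which is the corrector used in \cite{ShT1,ST}, satisfies
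\begin{equation}\label{e:vir}
\ddt(\by_i\cdot\bw_i)\le\frac32|\bw_i|^2-E_i+2\cP+C|\by_i|\sqrt{I_i}.
\end{equation}

\section{Flocking under thin tails}\label{s:flock}

Increasing $\g$ weakens \eqref{e:ker}, so we may assume that equality holds in \eqref{e:range}. With an energy level $H\ge1$ we associate a length and a rate,
\[
R=H^{1/\b},\qquad\nu=R^{-\g}.
\]
By \eqref{e:mom}, there is $C_1$ such that $\max_jE_j\le H$ implies $\cD\le C_1R$. We distinguish three cases, and in each we single out a set of \emph{good} levels.
\begin{itemize}
\item[(a)] $\b\ge2$. Every level is good.
\item[(b)] $\b<2$ and $\sup_rr^\b\phi(r)=\infty$. A level is good if $\phi(C_1R)\ge1/H$.
\item[(c)] $\b<2$ and $\phi(r)\le C\jb r^{-\b}$. Every level is good.
\end{itemize}
In all cases there are arbitrarily large good levels.

\begin{proposition}[{\bf The cost of doubling}]\label{p:cost}
There are constants $c_*,H_*>0$ with the following property. Let $H\ge H_*$ be good. Suppose that on $[t_0,t_1]$ we have $\max_jE_j\le H$ and $E_i\ge H/2$, and that $E_i(t_0)=H/2$ and $E_i(t_1)=H$. Then $\int_{t_0}^{t_1}\cI\dt\ge c_*$.
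\end{proposition}

\begin{proof}
We work on $[t_0,t_1]$, with $H$ large. There $|\by_j|\le CR$ and $|\bw_j|^2\le2H$ for all $j$, and \eqref{e:law} gives
\begin{equation}\label{e:KI}
\nu\cK\le C\cI.
\end{equation}
Put $\theta=\jb{\by_i}^{-\g}\ge c\nu$. The agents with $E_j\le4\cE_0$ carry at least half of the mass, and they satisfy $|\by_j|\le C$. Hence
\begin{equation}\label{e:core}
\sum_{j:\,E_j\le4\cE_0}m_j\phi_{ij}\ge c\theta.
\end{equation}
Since $E_i\ge H/2$, the last bound in \eqref{e:mom} shows that at each time
\begin{equation}\label{e:alt}
\text{either}\quad|\bw_i|^2\ge H/2\quad\text{or}\quad|\by_i|\ge cR.
\end{equation}
In particular, $\theta H\le C(\theta|\bw_i|^2+\nu H)$.

\medskip\noindent
\emph{Step 1: the work of attraction.} We claim that $|q_i|\le CH\sqrt{\theta\cI}$. By Young's inequality this gives, for every $\d>0$,
\begin{equation}\label{e:q}
|q_i|\le\d\big(\theta|\bw_i|^2+\nu H\big)+C_\d H\cI.
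\end{equation}

Let $\b\ge2$. Since the total momentum vanishes,
\[
q_i=-\frac12\sum_{j,k}m_jm_k\big(\nabla U(\by_{ij})-\nabla U(\by_{ik})\big)\cdot\bw_{jk}.
\]
We apply the Cauchy--Schwarz inequality with weight $\phi_{jk}$, and then \eqref{e:mom}:
\[
|q_i|\le CR^{\b-2}\sqrt\cI\,\Big(\sum_{j,k}m_jm_k\jb{\by_{jk}}^{2+\g}\Big)^{1/2}\le CR^{\b-2+\frac12(2+\g-\b)_+}\sqrt\cI.
\]
Condition \eqref{e:range} says exactly that the last exponent is at most $\b-\g/2$. Thus $|q_i|\le CH\sqrt{\nu\cI}$, and the claim follows.

Let $\b<2$, so that $\g=1+\b/2$. The difference $|\nabla U(\by-\bz)-\nabla U(\by)|$ is at most $C|\bz|\jb\by^{\b-2}$ if $|\bz|\le|\by|/2$, and at most $C\jb\bz^{\b-1}$ otherwise. In both cases it is at most $C\jb\bz^{\b/2}\jb\by^{\b/2-1}$. Using $\sum m_k\bw_k=0$ and \eqref{e:mom}, we obtain
\begin{equation}\label{e:qj}
|q_j|\le C\jb{\by_j}^{\b/2-1}\sqrt\cK\le C\qquad\text{for every }j.
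\end{equation}
Since $\frac34\b-\frac12>0$,
\[
\jb{\by_i}^{\b/2-1}=\sqrt\theta\,\jb{\by_i}^{\frac34\b-\frac12}\le C\sqrt\theta\,R^{\frac34\b-\frac12}=CH\sqrt{\theta\nu}.
\]
The claim now follows from \eqref{e:KI}.

\medskip\noindent
\emph{Step 2: the work of alignment.} We find a function $Z(t)$ with $|Z|\le C$ such that
\begin{equation}\label{e:f}
\bff_i\cdot\bw_i-\dot Z\le-\frac14I_i-c_1\theta|\bw_i|^2+CH\cI+CR^{-1/2}.
\end{equation}
In cases (a) and (b) we have $\cK\le CH\cI$. In case (a) this follows from \eqref{e:KI} and $\g\le\b$, and in case (b) from the definition of a good level. So \eqref{e:fw} and \eqref{e:core} give \eqref{e:f} with $Z=0$.

In case (c) the bound $\sum m_j\phi_{ij}|\bw_j|^2\le C\cK$ is too crude. We use the fact that two agents with a large relative velocity cannot stay close for long. Note that $H\ge R$. For a small constant $\eta\le\frac18$, call agent $j$ \emph{hot} if $E_j\ge\eta H$, and \emph{cold} otherwise. The hot agents have total mass at most $C/H$, and the agents in \eqref{e:core} are cold.

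Let $j$ be cold. Under the first alternative in \eqref{e:alt}, $|\bw_j|^2\le\frac12|\bw_i|^2$. Under the second, we use $\jb{\by_j}^\b\le C(1+\eta H)$. Once $\eta$ is fixed small enough, this gives $|\by_{ij}|\ge cR/2$ and hence $\phi_{ij}\le C/H$. In either case,
\begin{equation}\label{e:cold}
\frac12\sum_{\rm cold}m_j\phi_{ij}\big(|\bw_j|^2-|\bw_i|^2\big)\le-c_1\theta|\bw_i|^2+\frac CH.
\end{equation}
Put $g_j=(E_j/H)^2\le1$, so that $\sum m_jg_j\le C/H$. If $j$ is hot, then $g_j\ge\eta^2$, and
\[
\tfrac12\big(|\bw_j|^2-|\bw_i|^2\big)\le\sqrt{2H}\,|\bw_{ij}|\le\sqrt R\,g_j|\bw_{ij}|^2+CHR^{-1/2}.
\]
Summing, we find
\begin{equation}\label{e:hot}
\frac12\sum_{\rm hot}m_j\phi_{ij}\big(|\bw_j|^2-|\bw_i|^2\big)\le\sqrt R\sum_jm_jg_j\phi_{ij}|\bw_{ij}|^2+CR^{-1/2}.
\end{equation}

We absorb the last sum with a multiplier of Morawetz type \cite{Mo}; for pair correctors in alignment models see also \cite{DS}. Let
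\[
\bn(\by)=\frac\by{|\by|}\int_0^{|\by|}\phi(r)\,{\rm d}r,\qquad
Z=\sqrt R\sum_jm_jg_j\,\bn(\by_{ij})\cdot\bw_{ij}.
\]
The field $\bn$ is $C^1$, and it is bounded because $\b>1$. Its Jacobian is symmetric, with eigenvalues $\phi(|\by|)$ and $|\by|^{-1}\int_0^{|\by|}\phi\ge\phi(|\by|)$. Therefore $|Z|\le C\sqrt{R/H}\le C$, and
\begin{equation}\label{e:Z}
\dot Z\ge\sqrt R\sum_jm_jg_j\phi_{ij}|\bw_{ij}|^2-C\sqrt R\sum_jm_jg_j|\dot\bw_{ij}|-C\sqrt{RH}\sum_jm_j|\dot g_j|.
\end{equation}
For the first error term we use $|\dot\bw_{ij}|\le CR^{\b-1}+|\bff_i|+|\bff_j|$ and $\sum m_j|\bff_j|^2\le C\cI$:
\[
C\sqrt R\sum_jm_jg_j|\dot\bw_{ij}|\le CR^{-1/2}+C\frac{\sqrt R}H\sqrt{I_i}+C\sqrt{\frac RH}\sqrt\cI\le\frac14I_i+CR^{-1/2}+C\sqrt\cI.
\]
For the second, \eqref{e:Ei} and \eqref{e:qj} give $|\dot g_j|\le2|\bff_j||\bw_j|/H+CE_j/H^2$. Hence
\[
\sqrt{RH}\sum_jm_j|\dot g_j|\le C\sqrt{\frac RH}\sqrt\cI+C\sqrt R\,H^{-3/2}\le C\sqrt\cI+CR^{-1/2}.
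\]
Finally, $\sqrt\cI\le H\cI+1/H$. Combining \eqref{e:fw} with \eqref{e:cold}--\eqref{e:Z} proves \eqref{e:f}.

\medskip\noindent
\emph{Step 3: the corrected energy.} Fix $\e\in(0,1]$ so small that $\frac32\e\nu\le\frac12c_1\theta$. By \eqref{e:vir} and Young's inequality,
\[
\e\nu\ddt(\by_i\cdot\bw_i)\le\frac12c_1\theta|\bw_i|^2-\frac\e2\nu H+\frac14I_i+C\nu+C\nu^2R^2.
\]
We add \eqref{e:f} and \eqref{e:q}, with $\d=\min\{c_1/2,\e/4\}$, and obtain
\[
\ddt\big(E_i-Z+\e\nu\,\by_i\cdot\bw_i\big)\le CH\cI-\frac\e4\nu H+C\big(R^{-1/2}+\nu+\nu^2R^2\big).
\]
Here $\nu H=R^{\b-\g}$. Since $\b-\g>-\frac12$ and $\b+\g>2$, the last bracket is $o(\nu H)$ as $H\to\infty$. Also, $|Z|+\nu|\by_i\cdot\bw_i|=o(H)$. For large $H$, integration over $[t_0,t_1]$ therefore gives $H/4\le CH\int_{t_0}^{t_1}\cI\dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flock}]
By \eqref{e:data}, $\cE(0)$ and $\max_jE_j(0)$ are bounded in terms of $B$ and $U$. Choose good levels $H_1,H_2,\dots$ with $H_{n+1}\ge2H_n$, where $H_1\ge H_*$ exceeds twice the bound on $\max_jE_j(0)$.

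Suppose that $\max_jE_j$ reaches $H_n$. For $k\le n$, let $t_k$ be the first time at which it equals $H_k$, and put $t_0=0$. Take an agent with energy $H_k$ at time $t_k$, and let $s_k<t_k$ be the last time at which its energy was $H_k/2$. Then $s_k\ge t_{k-1}$, so the intervals $(s_k,t_k)$ are disjoint. Proposition \ref{p:cost} applies to each of them, and \eqref{e:law} gives $nc_*\le\cE_0$. Hence $\max_jE_j<H_n$ at all times if $n>\cE_0/c_*$. The theorem follows from \eqref{e:mom}.
\end{proof}

\section{Rate of alignment and strong flocking}\label{s:rate}

We first show that the influence of the other flocks settles down, whether or not they align.

\begin{lemma}\label{l:kappa}
The function $\kappa(t)$ has a limit $\kappa_\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. We use the decay of the first variation of a symmetric consensus system; compare \cite{HT,Sh}. Let $u_\a$ be one coordinate of $\bV_\a$, and put $\psi_{\a\a'}=\psi(|\bX_\a-\bX_{\a'}|)$ and $\sigma_\a=\sum_{\a'}{\rm sgn}(u_\a-u_{\a'})$. For almost every $t$,
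\[
\ddt\sum_{\a,\a'}|u_\a-u_{\a'}|=-\mu\sum_{\a,\a'}\psi_{\a\a'}(\sigma_\a-\sigma_{\a'})(u_\a-u_{\a'})\le-2\mu\sum_{\a,\a'}\psi_{\a\a'}|u_\a-u_{\a'}|.
\]
So $\psi_{\a\a'}|\bV_\a-\bV_{\a'}|$ is integrable in time. With $\Psi(r)=\int_0^r\psi$, it follows that $\Psi(|\bX_\a-\bX_{\a'}|)$ has a finite limit. If this limit is less than $\Psi(\infty)$, then $|\bX_\a-\bX_{\a'}|$ converges. Otherwise $\psi_{\a\a'}\to0$, since $\psi$ is continuous and non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
We use Theorem \ref{t:flock} only through the bounds $|\by_i|,|\bw_i|\le\overline\cD$ and $\phi_{ij}\ge\nu$, where now $\nu=\phi(\overline\cD)>0$. In particular $\cI\ge2\nu\cK$. The total longitudinal momentum $\cX=\sum m_i\by_i\cdot\bw_i$ is bounded and satisfies
\begin{equation}\label{e:X}
\dot\cX=2\cK-\cG+\sum_im_i\by_i\cdot\bff_i,\qquad\cG=\frac12\sum_{i,j}m_im_j|\by_{ij}|U'(|\by_{ij}|)\ge\cP.
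\end{equation}

\medskip\noindent
\emph{Step 1: the energy.} By \eqref{e:X}, $\dot\cX\le-\cE+C\sqrt\cI$. For small $\e>0$ we have $\e|\cX|\le\frac12$ and
\[
\ddt\big[\cE(1+\e\cX)\big]\le-\frac12\cI-\e\cE^2+C\e\cE\sqrt\cI\le-\frac\e2\cE^2.
\]
This gives $\cE\le C/\jb t$.

\medskip\noindent
\emph{Step 2: single agents.} On $[0,\overline\cD]$ we have $(U')^2\le CU$, as one sees by comparing derivatives. Hence $|q_i|\le C\sqrt{\cK E_i}$. Let $0<\e\le\min\{1,\nu/3\}$ and $F_i=E_i+\e\,\by_i\cdot\bw_i=E_i+O(\e)$. From \eqref{e:Ei}, \eqref{e:fw} and \eqref{e:vir},
\[
\dot F_i\le-\frac\e2F_i+C\Big(\e^2+\e\cP+\frac\cK\e\Big).
\]
We integrate over $[t/2,t]$, where $\cP\le C/t$ and $\int_{t/2}^t\cK\le C/t$. This gives
\[
E_i(t)\le C\Big(e^{-\e t/4}+\e+\frac1{\e t}\Big).
\]
The choice $\e=t^{-1/2}$, for large $t$, completes the proof of \eqref{e:rate}.

\medskip\noindent
\emph{Step 3: finite length.} Let $L>0$ and $\cS=\sum m_i|\bw_i|$. We write
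\[
\bff_i=\sum_jm_j(\phi_{ij}-\nu)\bw_{ji}-(\nu+\kappa)\bw_i.
\]
The first part contributes at most $\sum_{i,j}m_im_j(\phi_{ij}-\nu)(|\bw_j|-|\bw_i|)=0$ to $\dot\cS$. Since $U'$ vanishes on $[0,L]$, the total attraction force is controlled \emph{linearly} by $\cG$. Thus, for almost every $t$,
\begin{equation}\label{e:S}
\dot\cS\le-\nu\cS+\sum_{i,j}m_im_jU'(|\by_{ij}|)\le-\nu\cS+\frac2L\cG.
\end{equation}
Next, the alignment term in \eqref{e:X} is an exact derivative; this identity is also used in \cite[Lemma 2.3]{HW}. With $\Phi(r)=\int_0^rs\phi(s)\,{\rm d}s$, we get
\[
\ddt\Big[\cX+\frac12\sum_{i,j}m_im_j\Phi(|\by_{ij}|)+\frac{\kappa_\infty}2\sum_im_i|\by_i|^2\Big]=2\cK-\cG-(\kappa-\kappa_\infty)\cX.
\]
The bracket is bounded, $\int_0^\infty\cK\le C$, and $|\cX|\le\overline\cD\cS$. By Lemma \ref{l:kappa}, there is $t_0$ such that $\overline\cD|\kappa-\kappa_\infty|\le\nu L/4$ for $t\ge t_0$. Using \eqref{e:S}, we find
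\[
\int_{t_0}^T\cG\dt\le C+\frac{\nu L}4\int_{t_0}^T\cS\dt\le C+\frac12\int_{t_0}^T\cG\dt.
\]
This bounds $\int_0^\infty\cG$, and with it $\int_0^\infty\cP$ and $\int_0^\infty\cS$, which proves \eqref{e:length}. Since $\cE$ is non-increasing and integrable, $t\cE\to0$. Each $\bw_i$ is integrable, so $\by_i$ converges. The limit has $\cP=0$, hence diameter at most $L$.

\medskip\noindent
\emph{Step 4: optimality.} Take $\mu=0$, $\phi\equiv1$, and a potential equal to $(r-L)_+^p$ near $L$, with $p>2$. Release two agents of equal mass from rest, at a distance slightly larger than $L$. Their distance $L+s$ solves $\ddot s=-\dot s-U'(L+s)$. Where $U''<\frac14$, the region $-2U'\le\dot s\le0$ is invariant. Indeed, $\ddot s<0$ on its upper boundary, and $\ddt(\dot s+2U')=U'(1-4U'')>0$ on its lower boundary. So $\dot s\ge-2ps^{p-1}$, which gives $\cE\gtrsim\jb t^{-p/(p-2)}$. The exponent $p/(p-2)$ tends to $1$ as $p\to\infty$.
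\end{proof}

\section{Transfer of energy to light agents}\label{s:neg}

In this section $A=1$, and we identify $\R^2$ with $\mathbb C$. Both constructions rest on one mechanism: an agent orbiting the bulk of the flock can lift a much lighter agent to a higher orbit.

\subsection{The exponent $1+\b/2$}\label{s:three}
Let $\b>1$, $\g>1+\b/2$ and $\phi=\jb r^{-\g}$. We show that Proposition \ref{p:cost} fails. Fix $\Lambda>10$ with $\Lambda^{\b-1}>20$. There is a potential \eqref{e:U} with
\[
U'(r)=\tfrac r2\ \text{ on }[\tfrac34,\tfrac54],\qquad U'(r)=r\ \text{ on }[\tfrac32,5],\qquad U'(\Lambda r)=\Lambda^{\b-1}U'(r)\ \text{ for }r\ge\tfrac34.
\]
Let $R=\Lambda^n\to\infty$ and $\omega=R^{\b/2-1}$. Take three agents with masses $m_1=R^{-\b}$, $m_2=m_1^2$ and $m_0=1-m_1-m_2$, and put
\[
\xi=\frac{m_1y_1+m_2y_2}{m_1+m_2}-y_0,\qquad\zeta=y_2-y_1,\qquad\tilde\omega^2=\omega^2\Big(1-\frac{m_1+m_2}2\Big).
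\]
As long as $|\zeta|\in[\frac34R,\frac54R]$, the other two distances lie in $[\frac32R,5R]$, and the speeds are $O(\omega R)$, we have
\[
\ddot\xi+\omega^2\xi=O(\omega R^{1-\g}),\qquad\ddot\zeta+\tilde\omega^2\zeta=O(\omega R^{1-\g}).
\]
Start with the data of $\xi=3Re^{\ii\omega t}$ and $\zeta=-Re^{\ii\tilde\omega t}$, and let $T=\pi/(\omega-\tilde\omega)=O(R^{1+\b/2})$. Since $TR^{-\g}\to0$, Duhamel's formula shows that these expressions remain valid on $[0,T]$, with errors $o(R)$ in position and $o(\omega R)$ in velocity.

Up to $o(R)$, therefore, $|y_1|$ stays at $3R$ while $|y_2|$ grows from $2R$ to $4R$. Put $c=U(\frac32)-\frac98$, so that $|c|\le\frac98$. Then $E_0=O(1)$ and $E_1=(9+c+o(1))R^\b$, while $E_2$ grows from $(4+c+o(1))R^\b$ to $(16+c+o(1))R^\b$. So $E_2$ doubles as in Proposition \ref{p:cost}, at the level $H=(15+c)R^\b$. However, $\cE(0)=O(1)$ and $\int_0^T\cI\dt=O(TR^{-\g})\to0$.

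\subsection{A slow model for one lift}
To prove Theorem \ref{t:neg} we repeat such lifts indefinitely. Fix a smooth non-increasing function $h:[0,\infty)\to[0,\frac12]$ which is constant near $0$ and positive exactly on $[0,1)$. Define $U$ by $U(0)=0$ and $U'(r)=r(1-h(r))$. In the frame of the center of mass, every agent solves
\begin{equation}\label{e:tr}
\ddot y+y=F:=\sum_jm_j\big[h(|y-y_j|)(y-y_j)-\phi(|y-y_j|)(\dot y-\dot y_j)\big].
\end{equation}
Given the flock $\{y_j\}$, we call any solution of \eqref{e:tr} a \emph{tracer}; it is an agent of zero mass. Its amplitudes $(a,b)$ are defined by $y=ae^{-\ii t}+be^{\ii t}$ and $\dot y=-\ii ae^{-\ii t}+\ii be^{\ii t}$. They satisfy
\begin{equation}\label{e:ab}
\dot a=\tfrac\ii2Fe^{\ii t},\qquad\dot b=-\tfrac\ii2Fe^{-\ii t}.
\end{equation}

Around a point $p\ne0$ we use polar coordinates $z-p=u\varrho e^{\ii\vartheta}$, where $u=-\ii p/|p|$. Thus $\vartheta=90^\circ$ points away from the origin. For a small constant $\eta$, we call $(p,\Gamma)$ an \emph{admissible pair} if $|p|\ge1/\eta$ and $\Gamma$ is a continuous path which joins $\varrho=1$ to $\varrho=1-\eta$ inside $\{1-\eta\le\varrho\le1,\ 25^\circ\le\vartheta\le35^\circ\}$.

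The next lemma describes the averaged motion of tracers near an agent that slowly sinks from the orbit $pe^{-\ii t}$.

\begin{lemma}\label{l:slow}
There are $\eta,\lambda,\e_0>0$ with the following property. Let $(p,\Gamma)$ be admissible, let $0\le\phi\le\e_0$ be Lipschitz, and let $|p|-\frac12\le r\le|p|-\frac18$. Put $p(\tau)=pe^{-\lambda\tau/|p|}$, define $\tau_*$ by $|p(\tau_*)|=r$, and consider
\begin{equation}\label{e:slow}
z'=\big[\ii h(|z-p(\tau)|)-\phi(|z-p(\tau)|)\big](z-p(\tau)),\qquad0\le\tau\le\tau_*.
\end{equation}
Then there is an admissible pair $(p^+,\Gamma^+)$ with $\frac38\le|p^+|-|p|\le\frac58$, such that each point of $\{p^+\}\cup\Gamma^+$ is the endpoint $z(\tau_*)$ of a solution with $z(0)\in\Gamma$ and $\min_\tau|z(\tau)|\ge|p|+0.3$.
\end{lemma}

\begin{proof}
We choose $\eta$ small, then $\lambda$ small, and set $\e_0=\eta\lambda/10$. The speed $s=|p'(\tau)|$ lies in $[\lambda/2,\lambda]$, so $\frac1{8\lambda}\le\tau_*\le\frac1\lambda$. In polar coordinates around $p(\tau)$,
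\[
\varrho'=s\sin\vartheta-\phi(\varrho)\varrho,\qquad\vartheta'=h(\varrho)+\frac{s\cos\vartheta}\varrho.
\]
In the box $Q=\{1-\eta\le\varrho\le1,\ 20^\circ\le\vartheta\le160^\circ\}$ we have $\lambda/7\le\varrho'\le\lambda$ and $\vartheta'\ge-2\lambda$. A solution starting on $\Gamma$ therefore leaves $Q$ within time $7\eta/\lambda<\tau_*$. In that time $p(\tau)$ moves by at most $7\eta$, and $\vartheta$ can decrease by at most $14\eta$. So the solution leaves through $\varrho=1$ or through $\vartheta=160^\circ$.

The outer endpoint of $\Gamma$ leaves at once through $\varrho=1$. The inner endpoint, while in $Q$, has $\vartheta'\ge h(1-\eta/2)-2\lambda$ up to time $\eta/(2\lambda)$. For small $\lambda$ it reaches $\vartheta=160^\circ$ first. Now move along $\Gamma$ from the outer endpoint, up to the first point whose trajectory meets $\vartheta=160^\circ$ in $Q$. Before that point, trajectories cross $\varrho=1$ transversally, at an angle $\vartheta_{\rm ex}$ which varies continuously. Close to that point, $\vartheta_{\rm ex}>160^\circ-15\eta$. Hence $\vartheta_{\rm ex}$ takes all values in $[35^\circ,150^\circ]$.

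After the exit, as long as $z$ stays within $\eta$ of the exit point, we have $\varrho\le2$ and $\varrho\sin\vartheta\ge0.3$. Then $\varrho'>0$, so $h=0$ and $|z'|\le2\e_0$. Since $2\e_0\tau_*<\eta$, this persists until $\tau_*$. Consequently
\[
\big|z(\tau_*)-p-ue^{\ii\vartheta_{\rm ex}}\big|\le8\eta,\qquad|z(\tau)|\ge|p|+(1-\eta)\sin20^\circ-8\eta\ge|p|+0.3.
\]

Let $p^+$ be an endpoint with $\vartheta_{\rm ex}=150^\circ$. Then $|p^+|=|p|+\frac12+O(\eta)$, and the directions of $p$ and $p^+$ differ by $O(\eta)$. Note that $e^{\ii\pi/2}-e^{5\ii\pi/6}=e^{\ii\pi/6}$, and that $|e^{\ii\vartheta}-e^{5\ii\pi/6}|$ has derivative $-\sqrt3/2$ at $\vartheta=\pi/2$. Take a piece of $\Gamma$ along which $\vartheta_{\rm ex}$ runs through $[\frac\pi2-30\eta,\frac\pi2+30\eta]$. The corresponding endpoints form a path which crosses the annulus $1-\eta\le|z-p^+|\le1$, at polar angles $30^\circ+O(\eta)$ around $p^+$. A subpath of it is the required $\Gamma^+$.
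\end{proof}

\subsection{The cascade}

\begin{proof}[Proof of Theorem \ref{t:neg}]
Fix an admissible pair $(p_0,\Gamma_0)$. Let $\Omega\subset\mathbb C^2$ be an open ball about the origin which contains $(z,-\ii z)$ for all $z\in\{p_0\}\cup\Gamma_0$. A \emph{stage} consists of an admissible pair $(p,\Gamma)$, a kernel $\phi$, and a centered flock with rational masses, such that:
\begin{itemize}
\item[(i)] $\phi<\e_0$ is non-increasing, Lipschitz, and positive exactly on $[0,r)$, where $|p|-\frac12\le r\le|p|-\frac18$;
\item[(ii)] the agents have initial data in $\Omega$, and $(y_j,\dot y_j)\to0$ as $t\to\infty$;
\item[(iii)] for each $z\in\{p\}\cup\Gamma$, the tracer which equals $ze^{-\ii t}$ for large $t$ has initial data in $\Omega$.
\end{itemize}
The tracers in (iii) exist because, by (i) and (ii), $F$ vanishes near these orbits for large $t$. A single agent at rest gives a stage with the pair $(p_0,\Gamma_0)$.

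Given a stage, we construct one with the pair $(p^+,\Gamma^+)$ of Lemma \ref{l:slow}. Constants below may depend on the given stage, but not on the small parameters $m$ and $\sigma$. The symbol $o(1)$ refers to $m\to0$.

\medskip\noindent
\emph{Step 1: a new agent.} By (iii) and compactness, there are $\d,T_0>0$ with the following property. The tracers whose amplitudes at time $T_0$ lie within $\d$ of $\Gamma\times\{0\}$ have constant amplitudes for $t\ge T_0$, and they start in a compact subset of $\Omega$.

Let $m$ be a small rational number. Multiply the old masses by $1-m$. Add an agent of mass $m$, the \emph{donor}, with the initial data of the tracer $pe^{-\ii t}$ from (iii). Recenter the flock, which shifts the data by $O(m)$. Replace $\phi$ by $\phi^+=\phi+m\chi$, where $\chi=\lambda/|p|$ on $[0,|p|+\frac18]$, $\chi=0$ beyond $r^+=|p|+\frac14$, and $\chi$ is linear in between. For small $m$, condition (i) holds for the new stage, and the new initial data lie in $\Omega$.

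On bounded time intervals, the new flock and its tracers converge to the old ones as $m\to0$. So we can let $T=T(m)\to\infty$ so slowly that at time $T$:
\begin{itemize}
\item the old agents have $(y_j,\dot y_j)=o(1)$, and the donor has amplitudes $(p,0)+o(1)$;
\item every new tracer with amplitudes within $\d$ of $\Gamma\times\{0\}$ has initial data in $\Omega$.
\end{itemize}
Then $\cE(T)=o(1)$. The energy is non-increasing, $U\ge r^2/4$, and the old masses are bounded below. Hence the old agents satisfy $(y_j,\dot y_j)=o(1)$ uniformly for $t\ge T$. We introduce the slow time $\tau=m(t-T)/2$.

\medskip\noindent
\emph{Step 2: the donor sinks.} While its distances to the old agents lie in $[r,|p|+\frac18]$, the donor solves exactly $\ddot y+y=-m\lambda\dot y/|p|$. So for every fixed small $\sigma>0$,
\begin{equation}\label{e:donor}
\text{its amplitudes are }(p(\tau),0)+o(1)\quad\text{for }0\le\tau\le\tau_*-\sigma.
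\end{equation}
We claim that, for small $m$, it satisfies $|y|\le0.01$ for all $\tau\ge\tau_*+C\sigma$.

Let $e=\frac12|\dot y|^2+U(|y|)$, and let $e_*$ be the value of $e$ on the circular orbit of radius $r$. At $\tau=\tau_*-\sigma$ we have $e\le e_*+C\sigma$. While the amplitudes stay within distance $1$ of $(p(\tau_*),0)$, we have $|y|,|\dot y|\ge r-2\ge2$, and therefore
\[
F=-k(t)(\dot y+o(1)),\qquad k(t)=\sum_{\rm old}m_j\phi^+(|y-y_j|).
\]
It follows that $\dot e\le-k$ and $|\dot a|+|\dot b|\le Ck$. Until $e$ drops to $e_*-\sigma$, the amplitudes thus change by at most $C\sigma$. During that period $|y|\le r+C\sigma<|p|$, so $k\ge m\lambda/(2|p|)$. The drop therefore takes a slow time of at most $C\sigma$.

From then on we compare with the equation $\ddot y+\nabla U(y)=-\phi(|y|)\dot y$, of which the donor's equation is an $o(1)$ perturbation. Along its solutions $e$ is non-increasing. An orbit with constant $e$ is either the rest state or stays in $|y|\ge r$. In the latter case it is an ellipse with both semi-axes at least $r$, so $e\ge e_*$. By LaSalle's principle and compactness, there is a time $t_\sigma$ in which this equation carries $\{e\le e_*-\sigma\}$ into $\{e\le10^{-6}\}$. We apply continuous dependence on successive intervals of length $t_\sigma$. For small $m$, the donor has $e\le10^{-5}$ at all times after the first such interval. Since $mt_\sigma\to0$, the claim follows.

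In particular, $\phi^+_{ij}$ is eventually bounded below for all pairs of agents. Step 1 in the proof of Theorem \ref{t:rate} then gives $\cE\to0$. So (ii) holds for the new stage.

\medskip\noindent
\emph{Step 3: the tracers rise.} Let $z(\tau)$ be one of the solutions in Lemma \ref{l:slow}, so that $|z|\ge r^++0.05$. By Step 2, there is a tracer equal to $z(\tau_*)e^{-\ii t}$ for $\tau\ge\tau_*+C\sigma$. We follow it backward in time. As long as its amplitudes are within $0.01$ of $(z(\min\{\tau,\tau_*\}),0)$, only the donor acts on it. The right-hand sides of \eqref{e:ab} are then $O(m)$, with Lipschitz constant $O(m)$ in $(a,b)$. In particular, at $\tau=\tau_*-\sigma$ its amplitudes are $(z(\tau),0)+O(\sigma)$.

On $[0,\tau_*-\sigma]$ we use first-order averaging. By \eqref{e:donor}, inserting $(a,b)=(z(\tau),0)$ into $F$ gives $mG(\tau)e^{-\ii t}+o(m)$, where
\[
G(\tau)=\big[h(|z-p(\tau)|)+\ii\phi(|z-p(\tau)|)\big](z-p(\tau))
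\]
is Lipschitz. Equation \eqref{e:slow} reads $z'=\ii G$. Hence the pair $\big(z(\tau),\frac m4G(\tau)e^{-2\ii t}\big)$ solves \eqref{e:ab} up to an error $o(m)$. The time interval has length $O(1/m)$, so Gr\"onwall's lemma gives
\[
|(a,b)-(z(\tau),0)|\le C\sigma+o(1)\qquad\text{for }0\le\tau\le\tau_*-\sigma,
\]
uniformly over the solutions $z$. Choose $\sigma$, and then $m$, so that this is less than $\min\{\d,0.01\}$. This justifies the assumption made on the amplitudes. Since $z(0)\in\Gamma$, Step 1 shows that the tracer starts in $\Omega$. Thus (iii) holds, and we have a new stage for every sufficiently small rational $m$.

\medskip\noindent
\emph{Step 4: one kernel for all stages.} We obtain stages with $|p_n|\to\infty$ and with kernels $\phi_0\le\phi_1\le\cdots$. The flock of stage $n+1$ has diameter larger than $|p_n|-1$ at a finite time, namely the time $T$ of Step 1. This remains true if $\phi_{n+1}$ is replaced by a Lipschitz kernel sufficiently close to it in the uniform norm. Choose the successive values of $m$ so small that $\phi=\lim\phi_n$ is Lipschitz and meets all of these tolerances. Then $\phi$ is non-increasing and everywhere positive. Under $\phi$, flocks with data in $\Omega$ reach arbitrarily large diameters. Finally, an agent of mass $l/N$ can be replaced by $l$ coincident agents of mass $1/N$, which makes all masses equal.
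\end{proof}

\end{document}
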